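# The critical window and the exact Bayes risk of non-uniform hypergraph block models, attained from the projection graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang found the first-order threshold for exact recovery, and the error exponent, in the balanced binary non-uniform hypergraph stochastic block model. We determine the optimal probability of exact recovery throughout the critical window. Below the window we determine the optimal expected number of errors up to a factor $1+o(1)$. Both are attained in polynomial time from the unweighted projection graph alone, with unknown parameters. We prove corresponding results for any fixed number of communities, without the separation assumption of earlier work. In particular, this confirms the threshold conjectured by Zhang and Tan.

## 1. Introduction

### 1.1 Models

Fix $K\ge2$, a finite set $\mathcal L\subset\{2,3,\dots\}$, a positive probability vector $\alpha$ on $[K]$, and symmetric functions $P_\ell:[K]^\ell\to(0,\infty)$ for $\ell\in\mathcal L$. Let $q=q_N\to\infty$ with $q=O(\log N)$. Given labels $y\in[K]^N$, each $\ell$-set $e\subset[N]$ with $\ell\in\mathcal L$ is a hyperedge of $H$ independently, with probability
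$$p_e=qP_\ell(y_e)\Big/\binom{N-1}{\ell-1}.$$

* In the **general model**, the labels are i.i.d. with law $\alpha$.
* In the **balanced model** of [W], $K=2$, $\alpha=(\frac12,\frac12)$, and $y$ is uniform among labelings with exactly $N/2$ vertices of each label. Here $P_\ell=a_\ell$ if all $\ell$ labels agree, and $P_\ell=b_\ell$ otherwise.

Let $A_{uv}$ be the number of hyperedges containing both $u$ and $v$, with $A_{uu}=0$. The **projection graph** $G$ joins $u$ and $v$ when $A_{uv}>0$. It records neither multiplicities nor hyperedge sizes. Let $\operatorname{err}(z,y)$ be the Hamming distance between $z$ and $y$, minimized over permutations of $[K]$.

A *type* $w$ is a multiset of $\ell-1$ labels, where $\ell\in\mathcal L$. Let $\alpha_w$ be the probability that $\ell-1$ independent labels of law $\alpha$ form $w$, and put $\mu_{kw}=\alpha_wP_\ell(k,w)$. We assume that the vectors $\mu_k=(\mu_{kw})_w$ are distinct, since otherwise two communities are indistinguishable. Set
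$$D_{jk}=\max_{0\le t\le1}\sum_w\big(t\mu_{jw}+(1-t)\mu_{kw}-\mu_{jw}^t\mu_{kw}^{1-t}\big),\qquad D=\min_{j\ne k}D_{jk}>0 .$$
In the balanced model, $D=\sum_\ell2^{1-\ell}(\sqrt{a_\ell}-\sqrt{b_\ell})^2$.

### 1.2 Previous results

**Threshold and risk.** Wang [W], extending [KBG], located the exact recovery threshold of the balanced model at $Dq\sim\log N$, with optimal error rate $e^{-(1+o(1))Dq}$ below it. Dumitriu and Wang [DW], extending Abbe–Sandon [AS] and Zhang–Tan [ZT], did the same for the general model.

**Separation.** The positive results of [ZT, DW] assume that distinct communities have asymptotically distinct rows in $\mathbb E[A\mid y]$. Zhang and Tan conjectured that the threshold holds without this assumption. The problem is also left open in [DW].

**Pairwise data.** Spectral and semidefinite methods applied to $A$ reach a threshold that is in general worse [GJ, AAKL, W]. A uniform hypergraph at these densities can be reconstructed from $G$ [BGP, BGPY]. For mixed sizes, Morgan and Guo [MG] reconstruct almost all hyperedges of size at least three. Wang asks whether $A$ alone suffices down to the threshold. His algorithms require a separate matrix for each layer [W, §2.3].

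**Graphs.** For two balanced communities and $\mathcal L=\{2\}$, Mossel, Neeman and Sly [MNS] characterize when the success probability tends to one. For graph block models, Zhou and Li [ZL] determine the minimax risk up to constant factors. See [Z] for a recent rate-optimal algorithm.

### 1.3 New results

Let $f_k$ be the joint mass function of independent Poisson variables with means $(q\mu_{kw})_w$. Define
$$r(q)=1-\sum_x\max_k\alpha_kf_k(x),\qquad \lambda_N=N\,r(q).$$
Lemma 4 gives explicit asymptotics for $r(q)$. In particular, $r(q)\asymp q^{-1/2}e^{-Dq}$.

Below, *optimal* means optimal among all estimators that see $H$ and know the parameters.

In the balanced model, the numbers $\log(a_\ell/b_\ell)$ generate either a group $h\mathbb Z$ with $h>0$, or a dense subgroup of $\mathbb R$, in which case we put $h=0$. Then
$$\lambda_N\sim\frac{c_h\,Ne^{-Dq}}{\sigma\sqrt{2\pi q}},\qquad \sigma^2=\sum_\ell2^{2-\ell}\sqrt{a_\ell b_\ell}\,\log^2\frac{a_\ell}{b_\ell},\qquad c_h=\frac h2\coth\frac h4,\quad c_0=2. \tag{1}$$
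Let $\Phi_0(x)=\frac12e^{x/2}$. For $h>0$, let $\Phi_h$ be the piecewise linear interpolation of $e^{x/2}/(2\cosh\frac h4)$ at the points of $h(\mathbb Z+\frac12)$. Define
$$\Psi_h(\lambda)=\mathbb P(\eta+\eta'>0),\qquad \eta,\eta'\text{ i.i.d.},\quad\mathbb P(\eta>x)=e^{-\lambda\Phi_h(x)}.$$
For $h=0$ this is given by a modified Bessel function:
$$\Psi_0(\lambda)=\int_0^\infty e^{-u-\lambda^2/(4u)}\,du=\lambda\,\mathrm K_1(\lambda).$$
The function $\Psi_h$ is continuous. Since $\Phi_h(0)=\frac12$, it satisfies $e^{-\lambda}\le\Psi_h(\lambda)\le1-(1-e^{-\lambda/2})^2$.

**Theorem 1 (balanced model).**

(a) The optimal probability of exact recovery is $\Psi_h(\lambda_N)+o(1)$.

(b) If $\lambda_N\to\infty$, the optimal value of $\mathbb E\operatorname{err}$ is $(1+o(1))\lambda_N$.

Each is attained by a randomized polynomial-time estimator whose only inputs are $G$ and $\mathcal L$.

To state the general result, define the *signature* of a label $k$ with respect to a partition $\mathcal Q$ of $[K]$:
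$$\operatorname{sig}_{\mathcal Q}(k)_{\ell,j,I_3,\dots,I_\ell}=\sum_{k_3\in I_3,\dots,k_\ell\in I_\ell}\alpha_{k_3}\cdots\alpha_{k_\ell}P_\ell(k,j,k_3,\dots,k_\ell),$$
where $\ell\in\mathcal L$, $j\in[K]$ and $I_3,\dots,I_\ell\in\mathcal Q$. Let $\mathcal Q_0=\{[K]\}$, and let $\mathcal Q_{i+1}$ consist of the level sets of $\operatorname{sig}_{\mathcal Q_i}$. By induction, each partition refines the previous one, so the sequence is constant from $\mathcal Q_K$ on. Call the model **resolvable** if $\mathcal Q_K$ consists of singletons.

**Theorem 2 (general model).**

(a) The optimal probability of exact recovery is $e^{-\lambda_N}+o(1)$.

(b) The optimal value of $\mathbb E\operatorname{err}$ is $(1+o(1))\lambda_N$.

(c) A single estimator with inputs $G,K,\mathcal L$ attains both. If $\lambda_N\to\lambda<\infty$, its number of errors converges in law to $\mathrm{Poisson}(\lambda)$.

(d) If the model is resolvable, this estimator can be taken to run in polynomial time.

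Thus, in both models, exact recovery with probability tending to one is possible **if and only if**
$$Dq+\tfrac12\log q-\log N\to+\infty,$$
whether one observes $H$, $A$ or $G$. This answers Wang's question and, for positive parameters, proves the threshold conjectured in [ZT]. The window has width $O(1)$ in $q$, where the earlier hypergraph results left an interval of width $o(\log N)$ undecided.

Separation implies that $\mathcal Q_1$ already consists of singletons. This also holds in the balanced model whenever some $a_\ell\ne b_\ell$, so we do not need $a_\ell\ge b_\ell$.

Resolvability is strictly weaker than separation. Take uniform labels $(a,b)\in\{\pm1\}^2$, $\mathcal L=\{3\}$, and
$$P_3=10+a_1a_2+a_1a_3+a_2a_3+a_1b_2b_3+a_2b_1b_3+a_3b_1b_2 .$$
Then $\mathcal Q_1$ identifies only $a$, while $\mathcal Q_2$ identifies both $a$ and $b$.

The next result is evidence, though not a proof, that (d) cannot be extended.

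**Proposition 3.** Suppose the general model is not resolvable. Let $\bar{\mathbb P}$ be the model obtained by merging each class of $\mathcal Q_K$ into one community and averaging the $P_\ell$ accordingly. Then every polynomial $f$ of degree $o(N/q^2)$ in the hyperedge indicators satisfies
$$|\mathbb Ef-\bar{\mathbb E}f|\le o(1)\sqrt{\operatorname{Var}_{\bar{\mathbb P}}f}.$$

**Methods.** The algorithm follows the initialize-and-refine scheme of [AS, GMZZ], with pseudo-likelihood updates [ACBL]. Our use of Grothendieck's inequality follows [GV], the contraction outside an exceptional set follows [YP], and leaving out one vertex follows [GMZZ]. The main new step is Proposition 9: the computed scores match those of an oracle to within $o(1)$, outside an event much rarer than an oracle error.

**Conventions.** Constants $c,C>0$ depend only on the fixed parameters and may change from line to line. We take $N$ large and put
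$$\rho=q^{-1/2}e^{-Dq}.$$
A quantity is *negligible* if it is $O(N^{-a})$ for every $a$. Negligible quantities are $o(\rho^m)$ for every fixed $m$.

Let $V_k=\{v:y_v=k\}$. Call $y$ *regular* if $\big||V_k|-\alpha_kN\big|\le N^{2/3}$ for all $k$. Irregular labelings have negligible probability. In Sections 2–6 we condition on a regular $y$, and all estimates are uniform in $y$.

We write $A(S,S')=\sum_{u\in S,v\in S'}A_{uv}$. We often use that a sum of independent indicators with mean at most $u$ is at least $m$ with probability at most $(eu/m)^m$.

## 2. The oracle

Put $L_k(x)=\log(\alpha_kf_k(x))$. The differences $L_j-L_k$ are $C$-Lipschitz in $x$. The *margin* of a score vector is the score of the true label minus the largest other score. Write $\mathbb P_k$ and $\mathbb E_k$ for probability and expectation under $f_k$.

For a pair $j\ne k$, let $t\in(0,1)$ be the maximizer in $D_{jk}$, and set
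$$\nu_w=\mu_{jw}^t\mu_{kw}^{1-t},\qquad h_w=\log(\mu_{jw}/\mu_{kw}),\qquad\sigma^2=\sum_w\nu_wh_w^2 .$$
If the $h_w$ generate a dense group, let $\omega$ be Lebesgue measure. If they generate $h\mathbb Z$, let $\omega$ be $h$ times counting measure on $L_j(0)-L_k(0)+h\mathbb Z$.

**Lemma 4.** For every fixed interval $I$ that is bounded above,
$$\mathbb P_j(L_j-L_k\in I)=\frac{e^{-qD_{jk}}}{\sigma\sqrt{2\pi q}}\Big[\Big(\frac{\alpha_k}{\alpha_j}\Big)^{1-t}\int_Ie^{(1-t)x}\,\omega(dx)+o(1)\Big]. \tag{2}$$
Moreover, with $t,\sigma,\omega$ depending on the pair,
$$r(q)\sim\frac{e^{-Dq}}{\sqrt{2\pi q}}\sum_{j<k:\,D_{jk}=D}\frac{\alpha_j^t\alpha_k^{1-t}}{\sigma}\int\min\big(e^{(1-t)x},e^{-tx}\big)\,\omega(dx)\asymp\rho. \tag{3}$$

*Proof.* Let $\Lambda=L_j-L_k$, and let $f_\nu$ be the product Poisson law with means $q\nu$. We use the classical exponential tilt
$$f_j=e^{-qD_{jk}}(\alpha_k/\alpha_j)^{1-t}e^{(1-t)\Lambda}f_\nu .$$
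Optimality of $t$ gives $\sum_w\nu_wh_w=\sum_w(\mu_{jw}-\mu_{kw})$. So under $f_\nu$, the variable $\Lambda-\log(\alpha_j/\alpha_k)$ is a centered compound Poisson process at time $q$, with variance $q\sigma^2$.

We apply the local limit theorem of Gnedenko and Stone [GK, S]. For a sum $S_n$ of $n$ i.i.d. centered variables of variance $\sigma^2$ and a bounded interval $I'$, it states that, uniformly in $x$,
$$\sigma\sqrt{2\pi n}\;\mathbb P(S_n\in x+I')=\omega_n(x+I')\,e^{-x^2/(2n\sigma^2)}+o(1).$$
Here $\omega_n$ is Lebesgue measure in the nonlattice case. Otherwise it is the maximal span times counting measure on the coset carrying $S_n$.

Take $n=\lfloor q\rfloor$ and condition on the remaining increment. Then $\sigma\sqrt{2\pi q}\,\mathbb P_\nu(\Lambda\in I')$ is bounded uniformly over unit intervals $I'$, and equals $\omega(I')+o(1)$ for each fixed bounded $I'$. Integrating $e^{(1-t)x}$ gives (2).

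For nonnegative numbers $u_k$, sorting shows that
$$0\le\sum_{j<k}\min(u_j,u_k)-\Big(\sum_ku_k-\max_ku_k\Big)\le\sum_{i<j<k}\min(u_i,u_j,u_k).$$
Apply this to $u_k=\alpha_kf_k(x)$ and sum over $x$. By (2), the pair terms give the expression in (3).

It remains to bound the triple terms. For each pair, $\log\nu$ lies in the open segment between $\log\mu_j$ and $\log\mu_k$. The three open segments spanned by three distinct points have no common point. So the three vectors $\nu$ of a triple are not all equal, and every $x/q$ is at distance at least $c$ from one of them. Since $\min(f_j,f_k)\le e^{-Dq}f_\nu$, Chebyshev's inequality bounds each triple term by $O(e^{-Dq}/q)=o(\rho)$. ∎

In the balanced model, $t=\frac12$ and $L_1(0)=L_2(0)$, so (3) gives (1).

Now return to $H$. The *link* of $v$ is $E_v=\{e\setminus\{v\}:v\in e\in H\}$, and its degree is $d_v=|E_v|$. Let $X_{vw}$ count the members of $E_v$ of type $w$ under $y$. Let $W_v$ be the margin of $(L_k(X_v))_k$. Let $H-v$ be obtained by deleting $v$ and all hyperedges containing it. It is independent of $E_v$.

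The $X_{vw}$ are independent binomials with at least $cN$ trials and means $q\mu_{kw}(1+O(N^{-1/3}))$. Hence
$$\mathbb P(X_v=x)=(1+o(1))f_{y_v}(x)\quad\text{uniformly for }\|x\|_1\le\log^2N. \tag{4}$$
Also $\mathbb P(d_v>\log^2N)$ is negligible, and $\mathbb P(d_v>q\log q)\le e^{-q\log q}$.

Given $X_v$, the link is uniform among links with those counts. So if $d_v\le\log^2N$, changing $y_v$ from $j$ to $k$ multiplies $\alpha_{y_v}\mathbb P(H\mid y)$ by
$$\exp\big(L_k(X_v)-L_j(X_v)+o(1)\big). \tag{5}$$
These facts and the next lemma remain valid after deleting or relabeling a bounded number of vertices.

**Lemma 5.** Fix $m$, and let $v_1,\dots,v_m$ be distinct vertices.

(a) For all $x\ge0$, we have $\mathbb P(W_{v_i}\le x\text{ for all }i)\le C_me^{m(x-Dq)}$. If we also require two of the $v_i$ to be adjacent in $G$, the bound gains a factor $q/N$.

(b) Fix $\theta\ge0$. Let $g_i$ be $[0,1]$-valued functions of the count vector, possibly depending on $N$, that vanish when the margin for label $y_{v_i}$ exceeds $\theta$. Then
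$$\mathbb E\prod_ig_i(X_{v_i})=\prod_i\mathbb E_{y_{v_i}}g_i+o(\rho^m).$$

*Proof.* Let $Y$ count the hyperedges containing at least two of the $v_i$. Then $\mathbb P(Y=n)\le(C_mq/N)^n$. Define $X_i'$ and $W_i'$ by ignoring these hyperedges. The variables $Y,X_1',\dots,X_m'$ are independent, and $|W_{v_i}-W_i'|\le CY$.

Let $j=y_{v_i}$ and $k\ne j$. A binomial moment generating function is at most that of the Poisson law with the same mean, and here the means are $q\mu_{jw}+o(1)$. Therefore
$$\mathbb Ee^{-(1-t)(L_j-L_k)(X_i')}\le Ce^{-qD_{jk}}.$$
Markov's inequality and a union bound over $k$ give $\mathbb P(W_i'\le x)\le Ce^{x-Dq}$. So the event $Y=n$ contributes at most $(C_mq/N)^n(Ce^{x+Cn-Dq})^m$ to the probability in (a). Summing over $n\ge0$, or over $n\ge1$, proves (a).

In (b), the event $Y\ge1$ contributes $o(\rho^m)$ by (a). The event $Y=0$ contributes $\mathbb P(Y=0)\prod_i\mathbb Eg_i(X_i')$. Now use (4), together with the bound $\mathbb E_{y_{v_i}}g_i=O(\rho)$ from (2). ∎

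To break ties, let $\xi_{vk}$ be i.i.d. uniform on $[0,1]$, and put $d_0=q\sum_{k,w}\alpha_k\mu_{kw}$. Let $M_v$ be the margin of $(L_k(X_v)+\xi_{vk}/d_0)_k$. Then $|M_v-W_v|\le1/d_0$.

In the Poisson experiment with prior $\alpha$, maximizing the perturbed scores selects a label whose posterior is at least $e^{-1/d_0}$ times the largest. Its error probability therefore lies in $[r(q),e^{1/d_0}r(q)]$. Lemma 5(b) now gives
$$\sum_v\mathbb P(M_v<0)=(1+o(1))\lambda_N. \tag{6}$$
Conditioning on everything except $\xi_{v,y_v}$ gives
$$\mathbb P(|M_v|\le q^{-2})\le2d_0q^{-2}\,\mathbb P(W_v\le1)=o(\rho). \tag{7}$$

## 3. Reading links from the projection

We do not try to reconstruct $H$ exactly. For instance, a triangle of 2-edges and a single 3-edge have the same matrix $A$.

Instead, take the subgraph of $G$ induced on the neighbors of $v$. Let $\hat E_v$ consist of the vertex sets of those connected components whose size plus one lies in $\mathcal L$. Put $\delta_v=|\hat E_v\triangle E_v|$.

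**Lemma 6.** Condition on $H-v$ and $X_v$. Suppose that $d_v$ and all degrees in $H-v$ are at most $\log^2N$. Let $B\subset[N]\setminus\{v\}$ be determined by $H-v$. Then there is an integer random variable $J\ge0$ such that
$$\delta_v+A(v,B)\le CJ,\qquad\mathbb P(J\ge n)\le\big(Cd_v(|B|+\log^6N)/N\big)^n\quad(n\ge1).$$

*Proof.* Reveal the members of $E_v$ one at a time. Each is uniform among the unused sets of its type, so it contains any given vertex with probability at most $C/N$.

Call a member *bad* if it meets $B$, or lies within distance two of an earlier member in $H-v$. Given the past, this has probability at most $C(|B|+\log^6N)/N$. Let $J$ count the bad members. The tail bound follows, and so does $A(v,B)\le CJ$.

Say that two members *clash* if their distance in $H-v$ is at most one. Any vertex is within distance one of at most one non-bad member. So two non-bad members never clash, and each bad member clashes with at most $C$ non-bad ones. Thus at most $CJ$ members are involved in clashes.

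A member involved in no clash is a component of the neighborhood of $v$. Every other component is a union of clashing members. Hence $\delta_v\le CJ$. ∎

Define three arrays on $[N]^\ell$:

* $T_\ell$ is the adjacency tensor of the $\ell$-edges of $H$;
* $\hat T_\ell(u_1,\dots,u_\ell)$ indicates that $u_2,\dots,u_\ell$ are distinct and form a member of $\hat E_{u_1}$;
* $\bar T_\ell(u_1,\dots,u_\ell)=qP_\ell(y_{u_1},\dots,y_{u_\ell})/\binom{N-1}{\ell-1}$.

The *cut norm* $\|\cdot\|_\square$ of an array is the largest absolute value of its sum over a product of index sets. Put $\kappa=q^{3/4}$.

**Lemma 7.** The event $\mathcal E$ that all of the following hold fails with negligible probability.

* (E1) $d_u\le\log^2N$ for all $u$.
* (E2) $\delta_u\le\kappa$ for all $u$, and $\sum_u\delta_u\le\log^CN$.
* (E3) $A(S,S)\le\kappa|S|$ whenever $|S|\le q^{-1/3}N$. In particular, $A_{uv}\le\kappa$ for all $u,v$.
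* (E4) $\sum_{u\in S}d_u\le Cq\sqrt{N|S|}$ for all $S$.
* (E5) $\sum_{u\in V_k}X_{uw}=N\alpha_kq\mu_{kw}(1+O(N^{-1/3}))$ for all $k,w$.
* (E6) $\|\hat T_\ell-\bar T_\ell\|_\square\le CN\sqrt q$ for all $\ell$.

*Proof.* (E1) was noted above.

(E2) The first claim follows from Lemma 6 with $B=\emptyset$, because $\kappa\to\infty$.

For the second, define a *short cycle* to consist of $i\in\{2,3\}$ distinct vertices joined cyclically by $i$ distinct hyperedges. If $\delta_u>0$, two members of $E_u$ clash, so $u$ lies on a short cycle. The expected number of short cycles is $O(q^3)$. So the probability of having $n=\lceil\log^4N\rceil$ edge-disjoint ones is at most $(Cq^3)^n/n!$, which is negligible. Every short cycle shares a hyperedge with a maximal edge-disjoint family. By (E1), at most $\log^CN$ vertices lie on short cycles, and the claim follows.

(E3) Let $|S|=s=xN$ with $x\le q^{-1/3}$. The number of hyperedges with at least two vertices in $S$ has mean at most $Cqsx$. A violation needs at least $c\kappa s$ of them, which has probability at most
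$$(Cq^{1/4}x)^{c\kappa s}\le x^{c\kappa s/5}.$$
There are at most $x^{-2s}$ sets of size $s$, and $x^s\le1/N$. A union bound applies.

(E4) The number of hyperedges meeting a set of size $s\ge1$ has mean $O(qs)$. It exceeds $Cq\sqrt{Ns}$ with probability at most $e^{-q\sqrt{Ns}}$. There are at most $e^{2\sqrt{Ns}}$ such sets.

(E5) Each sum is a fixed multiple of a binomial with mean of order $Nq$. Apply Chernoff's bound.

(E6) The sum of $T_\ell-\mathbb ET_\ell$ over a product set is a sum of independent bounded variables with total variance $O(Nq)$. By Bernstein's inequality, for $C$ large, it exceeds $CN\sqrt q$ in absolute value with probability at most $e^{-(\ell+1)N}$. There are $2^{\ell N}$ product sets. Finally, $\|\mathbb ET_\ell-\bar T_\ell\|_\square=O(q)$ and $\|\hat T_\ell-T_\ell\|_\square\le C\sum_u\delta_u$. ∎

Put $\hat d=N^{-1}\sum_v|\hat E_v|$. On $\mathcal E$ we have $\hat d=d_0(1+O(N^{-1/3}))\asymp q$.

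## 4. The algorithm

### 4.1 Initialization

**Lemma 8.** From $G,K,\mathcal L$ one can compute a labeling $z^0$ with $\operatorname{err}(z^0,y)\le CN/\sqrt q$ on $\mathcal E$. For resolvable models this can be done in polynomial time.

*Proof.* **Any model.** Minimize $\sum_\ell\|\hat T_\ell-R_\ell\circ z\|_\square$ over labelings $z$ and real arrays $R_\ell$ on $[K]^\ell$. Here $(R_\ell\circ z)(u_1,\dots,u_\ell)=R_\ell(z_{u_1},\dots,z_{u_\ell})$. By (E6), a minimizer satisfies $\|\bar T_\ell-R_\ell\circ z\|_\square\le CN\sqrt q$.

Suppose one class of $z$ contains sets $S\subset V_j$ and $S'\subset V_k$ of the same size $s$, where $j\ne k$. Choose $\ell$ and $k_2,\dots,k_\ell$ with $P_\ell(j,k_2,\dots,k_\ell)\ne P_\ell(k,k_2,\dots,k_\ell)$, and put $U=V_{k_2}\times\dots\times V_{k_\ell}$. The sums of $R_\ell\circ z$ over $S\times U$ and $S'\times U$ are equal. Those of $\bar T_\ell$ differ by at least $csq$. Hence $s\le CN/\sqrt q$.

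So each class of $z$ meets at most one community in more than $CN/\sqrt q$ vertices. Each community meets some class in at least $cN$ vertices. This matches the classes to the communities bijectively, with $O(N/\sqrt q)$ errors.

**Resolvable models.** For a matrix $Z$, let $\gamma(Z)$ be the infimum of $\max_u\|x_u\|\max_v\|x_v'\|$ over Euclidean factorizations $Z_{uv}=\langle x_u,x_v'\rangle$. This is a norm, with dual norm
$$\gamma^*(Z)=\sup_{\|x_u\|,\|x'_v\|\le1}\sum_{u,v}Z_{uv}\langle x_u,x_v'\rangle .$$
Both norms are semidefinite representable. Grothendieck's inequality gives $\gamma^*(Z)\le C\|Z\|_\square$; see [AN].

We perform $K$ rounds, starting from the trivial partition of $[N]$. Suppose we have a partition $(\hat V_I)_{I\in\mathcal Q_i}$ that agrees with the one induced by $\mathcal Q_i$ up to $O(N/\sqrt q)$ vertices. Define two matrices with $N$ rows and $O(N)$ columns:
$$Y_{u,(v,\ell,I_3,\dots,I_\ell)}=\sum_{u_3\in\hat V_{I_3},\dots,u_\ell\in\hat V_{I_\ell}}\hat T_\ell(u,v,u_3,\dots,u_\ell),$$
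$$Y^*_{u,(v,\ell,I_3,\dots,I_\ell)}=\frac{(\ell-1)!\,q}{N}\operatorname{sig}_{\mathcal Q_i}(y_u)_{\ell,y_v,I_3,\dots,I_\ell}.$$
Replacing $\hat T_\ell$ by $\bar T_\ell$ in $Y$ gives entries within $O(\sqrt q/N)$ of those of $Y^*$. So (E6) gives $\|Y-Y^*\|_\square\le CN\sqrt q$. Also $\gamma(Y^*)\le Cq/N$, because $Y^*$ has at most $K$ distinct rows.

Find $Z$ minimizing $\gamma^*(Y-Z)+N^2\hat d^{-1/2}\gamma(Z)$ up to additive error one. This is a semidefinite program. Its objective at $Y^*$ is $O(N\sqrt q)$, so
$$\|Z-Y^*\|_F^2\le\gamma(Z-Y^*)\,\gamma^*(Z-Y^*)\le C\frac qN\cdot N\sqrt q=Cq^{3/2}.$$
The matrix $Y^*$ has $K'=|\mathcal Q_{i+1}|$ distinct rows. Each occurs at least $cN$ times, and their squared distances are at least $cq^2/N$.

For each $k\le K$, search all $k$-tuples of rows of $Z$ for the centers minimizing the total squared distance from each row to its nearest center. Take the least $k$ whose cost is at most $\hat d^{7/4}$, and cluster the rows by nearest center.

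For $k=K'$ the cost is $O(q^{3/2})$, as one sees by taking the most accurate row in each class. Conversely, consider any clustering of cost $b$. All but $O(N(b+q^{3/2})/q^2)$ vertices $u$ have their center closer to $Y_u^*$ than half the minimum distance between distinct rows of $Y^*$. Among these vertices, different classes use different centers. Hence the selected $k$ equals $K'$, and the clustering agrees with $\mathcal Q_{i+1}$ up to $O(N/\sqrt q)$ vertices. After $K$ rounds we obtain $z^0$. ∎

### 4.2 Refinement

For a labeling $z$, let $\hat X_{vw}(z)$ count the members of $\hat E_v$ of type $w$ under $z$. Let $\hat\alpha_k=|z^{-1}(k)|/N$, and let $\hat\beta_{kw}$ be the average of $\hat X_{vw}(z)$ over $v\in z^{-1}(k)$. Define
$$\hat L_{vk}(z)=\log\hat\alpha_k+\sum_w\big(\hat X_{vw}(z)\log\hat\beta_{kw}-\hat\beta_{kw}\big).$$

1. Starting from $z^0$, iterate $z^{i+1}_v\in\arg\max_k\hat L_{vk}(z^i)$ for $i_*=\lceil\log_2N\rceil$ rounds.
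2. Form the final scores $\hat S_{vk}=\hat L_{vk}(z^{i_*})+\xi_{vk}/\hat d$.
3. The **argmax rule** outputs $\hat y_v=\arg\max_k\hat S_{vk}$. The **median rule**, used only for Theorem 1(a), gives label 1 to the $N/2$ vertices with the largest $\hat S_{v1}-\hat S_{v2}$.

If any step is undefined, use the scores $\xi_{vk}$. The proofs show that this does not happen on $\mathcal E$.

For the analysis, rename the algorithm's labels so that $z^0$ is best aligned with $y$. This renaming depends only on $(H,y)$, so the $\xi_{vk}$ remain i.i.d. and independent of $(H,y)$. Let $\hat M_v$ be the margin of $(\hat S_{vk})_k$.

## 5. The computed margins match the oracle's

**Proposition 9.** For fixed $\theta\ge0$, uniformly in $v$,
$$\mathbb P\big(\min(M_v,\hat M_v)\le\theta,\ |\hat M_v-M_v|>q^{-2}\big)=o(\rho).$$

*Proof.* **Step 1: a deterministic bound.** Work on $\mathcal E$. Suppose $z$ differs from $y$ on a set $F$ with $|F|\le\varepsilon N$, where $q^{-8}\le\varepsilon\le q^{-1/3}$. Then
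$$\|\hat X_u(z)-X_u\|_1\le\delta_u+2A(u,F).$$
By (E2) and (E4), the sum of these errors over $u$ is $O(Nq\sqrt\varepsilon)$, and so is $\sum_{u\in F}d_u$. With (E5), this gives $\hat\beta_{kw}=q\mu_{kw}(1+O(\sqrt\varepsilon))$. Also $\hat\alpha_k=\alpha_k(1+O(\sqrt\varepsilon))$. Therefore, for all $u,j,k$,
$$\big|\hat L_{uj}(z)-\hat L_{uk}(z)-(L_j-L_k)(X_u)\big|\le C\big(\delta_u+A(u,F)+(q+d_u)\sqrt\varepsilon\big). \tag{8}$$

**Step 2: an exceptional set independent of the link of $v$.** Put $\tau=q^{9/10}$. Let $B_0$ be the set of vertices $u\ne v$ that, in $H-v$, have degree greater than $q\log q$ or margin $W_u\le\tau$. Apply Lemma 5(a) to $H-v$ with $m=1,2$. This gives
$$\mathbb E|B_0|^2\le Ce^{2\tau}\big(Ne^{-Dq}+N^2e^{-2Dq}\big).$$
Since $N\ge e^{cq}$, it follows that
$$\mathbb P(|B_0|>Nq^{-8})\le Cq^{16}e^{2\tau-Dq}\big(N^{-1}+e^{-Dq}\big)=o(\rho).$$

Let $A'$ be the analogue of $A$ for $H-v$. Starting from $B=B_0$, repeatedly add the least vertex $u\notin B\cup\{v\}$ with $A'(u,B)>\kappa$, until none remains. The final set $B$ depends only on $H-v$.

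Let $\mathcal E_v$ be the event that $\mathcal E$ holds, $|B_0|\le Nq^{-8}$, and $d_v\le q\log q$. It fails with probability $o(\rho)$. On $\mathcal E_v$ we have $|B|\le2|B_0|$. Otherwise, the set $S$ reached after $|B_0|$ additions would satisfy $A(S,S)>2\kappa|B_0|=\kappa|S|$, contrary to (E3).

**Step 3: all remaining errors lie in $B\cup\{v\}$.** Work on $\mathcal E_v$. Since $A_{uv}\le\kappa$, every $u\notin B\cup\{v\}$ satisfies, in $H$,
$$W_u\ge\tau-C\kappa,\qquad d_u\le q\log q+\kappa,\qquad A(u,B\cup\{v\})\le C\kappa.$$
Let $F_i=\{u\notin B\cup\{v\}:z^i_u\ne y_u\}$. Lemma 8 gives $|F_0|\le CN/\sqrt q$. Assume inductively that $|F_i|\le|F_0|$, and apply (8) to $z^i$ with $\varepsilon=q^{-1/3}$. Both $\kappa$ and $q^{5/6}\log q$ are $o(\tau)$. Hence every $u\in F_{i+1}$ has $A(u,F_i)\ge c\tau\ge4\kappa$.

If $|F_{i+1}|>|F_i|/2$, choose $U\subset F_{i+1}$ of size $\lfloor|F_i|/2\rfloor+1$. Then (E3) gives
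$$4\kappa|U|\le A(U,F_i)\le\kappa(|U|+|F_i|)<3\kappa|U|,$$
a contradiction. Thus $|F_{i+1}|\le|F_i|/2$, and $F_{i_*}=\emptyset$.

**Step 4: the final score at $v$.** Apply (8) to $z^{i_*}$ with $u=v$ and $\varepsilon=3q^{-8}$. With $J$ from Lemma 6, on $\mathcal E_v$ we get
$$|\hat M_v-M_v|\le CJ+Cq^{-3}\log q+|1/\hat d-1/d_0|\le CJ+q^{-2}.$$
So on $\mathcal E_v$, the event in the proposition forces $J=n$ and $W_v\le\theta+1+Cn$ for some $n\ge1$.

Condition on any values of $H-v$ and $X_v$ compatible with $\mathcal E_v$. Lemma 6 gives $\mathbb P(J\ge n\mid H-v,X_v)\le q^{-6n}$. Since $W_v$ is a function of $X_v$, Lemma 5(a) bounds the required probability by
$$o(\rho)+\sum_{n\ge1}q^{-6n}\,Ce^{\theta+1+Cn-Dq}=o(\rho).\qquad∎$$

## 6. Achievability

By Proposition 9 and (7), the signs of $M_v$ and $\hat M_v$ differ with probability $o(\rho)$. By (6), the argmax rule therefore satisfies
$$\mathbb E\operatorname{err}\le\sum_v\mathbb P(\hat M_v<0)=(1+o(1))\lambda_N$$
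in both models.

For the success probability, pass to a subsequence along which $\lambda_N\to\lambda\in[0,\infty]$. If $\lambda=0$, then with probability tending to one every $\hat M_v$ is positive, and both rules succeed. If $\lambda=\infty$, there is nothing to prove. So assume $0<\lambda<\infty$, which gives $N\rho\asymp1$.

**General model.** Apply Lemma 5(b) with $g_i(x)=\mathbb P(M_{v_i}<0\mid X_{v_i}=x)$. The $m$-th factorial moment of $\#\{v:M_v<0\}$ tends to $\lambda^m$, so this count converges in law to $\mathrm{Poisson}(\lambda)$. With probability $1-o(1)$ it equals $\#\{v:\hat M_v<0\}$, which then equals $\operatorname{err}(\hat y,y)$. In particular, the success probability tends to $e^{-\lambda}$.

**Balanced model.** Lemma 5(b), (1) and (2) give the limits of all joint factorial moments of interval counts of $\{W_v:v\in V_1\}$ and $\{W_v:v\in V_2\}$. On every half-line $(-\infty,\theta]$, these point processes converge to independent Poisson processes of intensity
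$$\frac{\lambda}{2c_h}\,e^{x/2}\,\omega(dx).$$
So the minima $M^{(k)}=\min_{v\in V_k}M_v$ are tight. We claim that
$$\mathbb P(M^{(1)}+M^{(2)}>0)\to\Psi_h(\lambda). \tag{9}$$
For $h=0$ the intensity is $\lambda\,d\Phi_0$, and (9) follows at once.

For $h>0$, we have $W_v\in h\mathbb Z$ and $M_v=W_v+\zeta_v/d_0$. The $\zeta_v$ are i.i.d., symmetric, bounded and continuous. Use an odd increasing map to replace each $\zeta_v/d_0$ by a variable uniform on $(-h/2,h/2)$. This changes the sign of no sum $M_u+M_v$. It spreads the mass $\lambda\tanh(h/4)e^{nh/2}$ at $nh$ uniformly over $(nh-h/2,\,nh+h/2)$. The resulting intensity is $\lambda\,d\Phi_h$, which proves (9).

The number of vertices with $W_v\le\theta$ is tight. Given $H$, each pair satisfies $|M_u+M_v|\le2q^{-2}$ with probability $O(1/q)$. Hence $|M^{(1)}+M^{(2)}|>2q^{-2}$ with probability $1-o(1)$. By Proposition 9 and tightness, the corresponding minima $\hat M^{(k)}$ lie within $q^{-2}$ of $M^{(k)}$ with probability $1-o(1)$.

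The median rule succeeds whenever $\hat M^{(1)}+\hat M^{(2)}>0$. Its success probability is therefore at least $\Psi_h(\lambda)-o(1)$.

## 7. The converse for exact recovery

From now on $y$ is random. We may take the estimator to be deterministic. Again assume $\lambda_N\to\lambda$. The case $\lambda=0$ is trivial.

### The case $\lambda=\infty$

Fix $\theta>0$, and let $j$ belong to a pair with $D_{jk}=D$. Given a regular $y$, the number of $v\in V_j$ with $W_v\le-\theta$ has mean at least $c_\theta N\rho\to\infty$, by (2) and Lemma 5(b). The same lemma shows that its second moment is asymptotic to its squared mean. So such a vertex exists with probability $1-o(1)$.

In the general model, by (5), relabeling this vertex multiplies the posterior by at least $e^{\theta-o(1)}$. In the balanced model there is such a vertex in each community, and we swap the two labels. With probability $1-O(q^3/N)$ all $A_{uv}\le2$, and then the swap multiplies the posterior by at least $e^{2\theta-C}$.

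In both cases $\mathbb P(y\mid H)\le e^{C-\theta}$ with probability $1-o(1)$. Given $H$, an estimator is correct for at most $K!$ labelings. It thus succeeds with probability at most $K!\,e^{C-\theta}+o(1)$. Let $\theta\to\infty$.

### The case $0<\lambda<\infty$

We reveal all labels except the ambiguous ones, and compute the remaining posterior.

Let $\Delta_v$ be the gap between the two largest values of $L_k(X_v)$. It does not depend on $y_v$, and $W_v\le\Delta_v\le|W_v|$. When all entries of $A$ are at most 2, relabeling one vertex changes each gap by at most a constant $C_1$.

Fix $\theta,R\ge1$. Put $S=S(y,H)=\{v:\Delta_v\le\theta\}$, and give the estimator the data
$$\mathcal D=(H,\,S,\,y|_{S^c}).$$
Call $(y,H)$ *clean* if all of the following hold:

* $y$ is regular, (E1) holds, and all $A_{uv}\le2$;
* $|S|\le R$;
* no two adjacent vertices both have gap at most $\theta+C_1R$.

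By Lemma 5(b), $\mathbb E|S|\le C_\theta$. By Lemma 5(a), the last condition fails with probability $O(N^2e^{-2Dq}q/N)=o(1)$. So $(y,H)$ is clean with probability at least $1-C_\theta/R-o(1)$.

Fix a value of $\mathcal D$ that arises from some clean pair. Let $\mathcal C$ be the set of labelings in the support of the prior that agree with $\mathcal D$ off $S$. In the clean pair, $S$ is an independent set of $G$. Relabeling $S$ therefore leaves $X_v$ unchanged for $v\in S$, and for every $v$ with no neighbor in $S$. Every other gap stays above $\theta$.

Hence $S(y',H)=S$ for every $y'\in\mathcal C$, so $\mathcal C$ is exactly the set of labelings that produce $\mathcal D$. Applying (5) at most $R$ times gives
$$\mathbb P(y=y'\mid\mathcal D)\ \propto\ \exp\Big(\sum_{v\in S}L_{y'_v}(X_v)+o(1)\Big),\qquad y'\in\mathcal C .$$

Let $y^\dagger\in\mathcal C$ maximize $\sum_{v\in S}\big(L_{y_v'}(X_v)+\xi_{v,y_v'}/d_0\big)$. Every label occurs off $S$, so no two members of $\mathcal C$ differ by a permutation of labels. Consequently,
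$$\mathbb P(\text{success}\mid\mathcal D)\le\max_{y'\in\mathcal C}\mathbb P(y=y'\mid\mathcal D)\le(1+o(1))\,\mathbb P(y=y^\dagger\mid\mathcal D).$$

It remains to bound the probability that $y=y^\dagger$. Note that $S$ contains every $v$ with $|W_v|\le\theta$. Below, $\epsilon_\theta\to0$ as $\theta\to\infty$.

* In the general model, $y=y^\dagger$ forces $M_v\ge0$ for all $v\in S$. By (2) and Lemma 5(b), with probability at least $1-\epsilon_\theta-o(1)$ no vertex has $W_v<-\theta$. In that case $S$ contains every vertex with $M_v<0$. Section 6 then gives the bound $e^{-\lambda}+\epsilon_\theta+o(1)$.
* In the balanced model, $y=y^\dagger$ forces $M_u+M_v\ge0$ for all $u\in S\cap V_1$ and $v\in S\cap V_2$. By tightness, $S$ contains the vertices attaining $M^{(1)}$ and $M^{(2)}$ with probability at least $1-\epsilon_\theta-o(1)$. Then (9) gives the bound $\Psi_h(\lambda)+\epsilon_\theta+o(1)$.

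Let $N\to\infty$, then $R\to\infty$, then $\theta\to\infty$. This proves part (a) of both theorems.

## 8. The converse for the risk

We first remove the ambiguity caused by permutations. Let $\varepsilon=\min_k\alpha_k/20$. Given an estimator $\hat y$, replace it by the labeling $z^0$ of Lemma 8 whenever $\operatorname{err}(\hat y,z^0)>2\varepsilon N$. If $\operatorname{err}(z^0,y)\le\varepsilon N$, the triangle inequality shows that this does not increase the error, and leaves it at most $3\varepsilon N$. So, at negligible cost, we may assume that
$$\mathcal A=\{y\text{ is regular and }\operatorname{err}(\hat y,y)\le3\varepsilon N\}$$
fails with negligible probability.

Let $y_{-v}$ denote the labels other than $y_v$. Let $\tilde y_v=\tilde y_v(H,y_{-v})$ be the label that $\hat y$ gives to $v$ after it has been permuted to match $y_{-v}$ best. On $\mathcal A$, the best permutation beats all others by $cN$. It is therefore unaffected by deleting $v$ or by changing one further label. Thus $\mathbb E\operatorname{err}\ge\sum_v\mathbb P(\tilde y_v\ne y_v)$ up to a negligible term, and it suffices to prove
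$$\mathbb P(\tilde y_v\ne y_v)\ge(1-o(1))\,r(q). \tag{10}$$

**General model.** Given $y_{-v}$, the label $y_v$ has law $\alpha$, and $X_v$ is a sufficient statistic for it. So (10) follows from (4).

**Balanced model, with $\lambda_N\to\infty$.** Here $y_{-v}$ determines $y_v$, so the previous argument fails. We instead couple the two cases by flipping one other ambiguous vertex.

Let $Q_k$ be the law of $(y_{-v},H-v)$ given $y_v=k$. Consider triples $(z,z',H')$ in which $z$ is a possible value of $y_{-v}$ under $Q_1$, and $z'$ is obtained from $z$ by changing one label $z_u$ from 2 to 1. Give such a triple the weight
$$\Gamma_0(z,z',H')=\min\big(Q_1(z,H'),Q_2(z',H')\big)\,\mathbf 1\{|W_u|\le1,\ d_u\le\log^2N\}.$$
Here $W_u$ and $d_u$ are computed in $H'$. Note that $|W_u|$ is the same under $z$ and $z'$.

Write the two marginals of $\Gamma_0$ as $Z_1Q_1$ and $Z_2Q_2$, and its total mass as $\bar Z$. The two label priors are uniform on sets of equal size. So (5) gives
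$$Z_k=(1+o(1))\sum_{u\text{ with label }3-k}\min(1,e^{-W_u})\,\mathbf 1\{|W_u|\le1,\ d_u\le\log^2N\}.$$
By (2) and Lemma 5(b) with $m=1,2$,
$$\bar Z=\mathbb E_{Q_k}Z_k\asymp N\rho\to\infty,\qquad\mathbb E_{Q_k}Z_k^2=(1+o(1))\bar Z^2.$$
Hence $Z_k/\bar Z\to1$ in $L^1(Q_k)$. The marginals of the probability measure $\Gamma_0/\bar Z$ are then within $o(1)$ of $Q_1$ and $Q_2$ in total variation. So $Z_k/\bar Z\to1$ in probability under $\Gamma_0/\bar Z$ as well. It follows that
$$\Gamma=\Gamma_0/\max(\bar Z,Z_1,Z_2)$$
has total mass $1-o(1)$. By construction, its marginals are dominated by $Q_1$ and $Q_2$.

Fix a triple and a possible link $E$ of $v$. Together they define one hypergraph and two labelings, $(1,z)$ and $(2,z')$, where the first entry is the label of $v$. Either $\mathcal A$ fails for the first labeling, or $\tilde y_v$ takes the same value for both and is wrong for one of them. Therefore
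$$\mathbb P(\tilde y_v\ne y_v)+\mathbb P(\mathcal A^c)\ge\sum_{z,z',H'}\Gamma(z,z',H')\cdot\frac12\sum_E\min\big(\mathbb P(E\mid1,z),\,\mathbb P(E\mid2,z')\big).$$

If $E$ avoids $u$, then $\mathbb P(E\mid2,z')=(1+O(q/N))\,\mathbb P(E\mid2,z)$. Among links with a given count vector of total at most $\log^2N$, a fraction $1-o(1)$ avoid $u$. By (4), the factor multiplying $\Gamma$ is thus at least
$$(1-o(1))\cdot\tfrac12\sum_x\min(f_1(x),f_2(x))=(1-o(1))\,r(q).$$
This proves (10), and completes the proofs of Theorems 1 and 2. ∎

## 9. Proof of Proposition 3

We use the low-degree method [HS]. See [K] for related bounds for generalized block models.

Condition on the $\mathcal Q_K$-class of every label, and let $\bar p_e$ be the conditional mean of $p_e$. For a set $F$ of potential hyperedges, define
$$\chi_F=\prod_{e\in F}\frac{\mathbf 1\{e\in H\}-\bar p_e}{\sqrt{\bar p_e(1-\bar p_e)}}.$$
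These functions form an orthonormal basis under $\bar{\mathbb P}$.

Since $\mathcal Q_{K+1}=\mathcal Q_K$, the signature is constant on each class. So for distinct $u,v\in e$, the conditional mean $\mathbb E[p_e\mid y_u,y_v]$ does not vary with $y_u$ inside its class. By symmetry the same holds for $y_v$, so this mean equals $\bar p_e$. Hence $\mathbb E\chi_F=0$ unless every $e\in F$ has at least three vertices that lie in other members of $F$. In all cases,
$$(\mathbb E\chi_F)^2\le\prod_{e\in F}CqN^{1-|e|}.$$

Write a contributing set $F$ with $m=o(N/q^2)$ members as an ordered list of tuples, with $s\le Cm$ entries in total. At least $3m$ entries hold vertices that occur more than once. So at least $3m/2$ entries repeat an earlier entry. For given tuple sizes, there are thus at most $2^sN^s(s/N)^{3m/2}$ lists. Summing over the sizes and dividing by $m!$ gives
$$\sum_{|F|=m}(\mathbb E\chi_F)^2\le\frac{(CqN)^m(Cm/N)^{3m/2}}{m!}\le\big(Cq\sqrt{m/N}\big)^m.$$
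The sum of these bounds over $1\le m\le\deg f$ is $o(1)$.

By Cauchy–Schwarz, the conditional means of $f$ in the two models differ by at most $o(1)$ times its conditional standard deviation under $\bar{\mathbb P}$. Average over the classes, and apply Jensen's inequality and the law of total variance. ∎

## References

* [AAKL] K. Alaluusua, K. Avrachenkov, B. R. V. Kumar, L. Leskelä. Multilayer hypergraph clustering using the aggregate similarity matrix. WAW 2023.
* [ACBL] A. Amini, A. Chen, P. Bickel, E. Levina. Pseudo-likelihood methods for community detection in large sparse networks. *Ann. Statist.* 41 (2013).
* [AN] N. Alon, A. Naor. Approximating the cut-norm via Grothendieck's inequality. *SIAM J. Comput.* 35 (2006).
* [AS] E. Abbe, C. Sandon. Community detection in general stochastic block models. FOCS 2015.
* [BGP] G. Bresler, C. Guo, Y. Polyanskiy. Thresholds for reconstruction of random hypergraphs from graph projections. COLT 2024.
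* [BGPY] G. Bresler, C. Guo, Y. Polyanskiy, A. Yao. Partial and exact recovery of a random hypergraph from its graph projection. arXiv:2502.14988.
* [DW] I. Dumitriu, H.-X. Wang. Optimal and exact recovery on the general non-uniform hypergraph stochastic block model. arXiv:2304.13139, version of June 2026.
* [GJ] J. Gaudio, N. Joshi. Community detection in the hypergraph SBM: exact recovery given the similarity matrix. COLT 2023.
* [GK] B. Gnedenko, A. Kolmogorov. *Limit Distributions for Sums of Independent Random Variables.* Addison-Wesley, 1954.
* [GMZZ] C. Gao, Z. Ma, A. Zhang, H. Zhou. Achieving optimal misclassification proportion in stochastic block models. *JMLR* 18 (2017).
* [GV] O. Guédon, R. Vershynin. Community detection in sparse networks via Grothendieck's inequality. *Probab. Theory Related Fields* 165 (2016).
* [HS] S. Hopkins, D. Steurer. Efficient Bayesian estimation from few samples. FOCS 2017.
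* [K] D. Kunisky. Low coordinate degree algorithms II: categorical signals and generalized stochastic block models. arXiv:2412.21155.
* [KBG] C. Kim, A. Bandeira, M. Goemans. Stochastic block model for hypergraphs. arXiv:1807.02884.
* [MG] A. Morgan, C. Guo. Achievability of heterogeneous hypergraph recovery from its graph projection. arXiv:2603.01268.
* [MNS] E. Mossel, J. Neeman, A. Sly. Consistency thresholds for the planted bisection model. *Electron. J. Probab.* 21 (2016).
* [S] C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. *Ann. Math. Statist.* 36 (1965).
* [W] H.-X. Wang. Information-theoretic limits and strong consistency on binary non-uniform hypergraph stochastic block models. arXiv:2306.06845.
* [YP] S.-Y. Yun, A. Proutiere. Optimal cluster recovery in the labeled stochastic block model. NeurIPS 2016.
* [Z] Z. Zhou. Rate-optimal spectral likelihood-ratio clustering in stochastic block models. arXiv:2610.40531.
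* [ZL] Z. Zhou, P. Li. Non-asymptotic Chernoff lower bound and its application to community detection in stochastic block model. arXiv:1812.11269.
* [ZT] Q. Zhang, V. Tan. Exact recovery in the general hypergraph stochastic block model. *IEEE Trans. Inform. Theory* 69 (2023).
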